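# A short proof of synchronization on average and of the limit laws for proximal, locally contracting random maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelfert and Salcedo proved that a proximal, locally contracting random dynamical system on a compact metric space synchronizes on average. They also proved the strong law of large numbers, the central limit theorem and the law of the iterated logarithm for Hölder observables and every starting point. We give a short proof under the same hypotheses. One compactness argument and one stopping time show that the total distance between two orbits has a uniform exponential tail. Birkhoff sums from any starting point then stay within a finite distance of a martingale with bounded stationary increments, and the three limit laws follow together.

## 1. The theorem

Let $(M,D)$ be a compact metric space, and let $\mathcal F$ be a set of continuous maps $M\to M$, with the uniform metric. Let $\mu$ be a Borel probability measure on $\mathcal F$ that gives positive mass to every nonempty open subset of $\mathcal F$. Take independent random maps $f_1,f_2,\dots$ with law $\mu$, and put

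$$F_0=\mathrm{id},\qquad F_n=f_n\circ\cdots\circ f_1,\qquad D_n(x,y)=D(F_nx,F_ny).$$

Write $P\varphi(x)=\mathbb E\,\varphi(f_1x)$. A probability measure $\nu$ on $M$ is *stationary* if $\nu(P\varphi)=\nu(\varphi)$ for all bounded Borel $\varphi$. Such a measure exists because $M$ is compact and $P$ preserves continuity.

The hypotheses are those of [GS].

- **(P) Proximality.** For all $x,y\in M$ there are $g_1,g_2,\ldots\in\mathcal F$ with $\liminf_n D(g_n\cdots g_1x,\ g_n\cdots g_1y)=0$.
- **(LC) Local contraction.** There is $q\in(0,1)$ such that, for every $z\in M$, almost surely some neighbourhood $B$ of $z$ satisfies $\operatorname{diam}F_n(B)\le q^n$ for all $n\ge1$.

**Theorem 1.** *Assume (P) and (LC).*

**(a)** *For all $x,y\in M$, almost surely $\sup_n q^{-n}D_n(x,y)<\infty$.*

**(b)** *Let $\alpha\in(0,1]$ and $W_\alpha(x,y)=\sum_{n\ge0}D_n(x,y)^\alpha$. There are $A>0$ and $p\in(0,1]$ such that, for all $x,y\in M$ and all integers $k\ge1$,*

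$$\mathbb P\big(W_\alpha(x,y)>kA\big)\le(1-p)^k,\qquad \mathbb E\,W_\alpha(x,y)\le A/p .$$

**(c)** *The stationary measure $\nu$ is unique. Let $h\colon M\to\mathbb R$ be Hölder continuous and put $S_n(x)=\sum_{k=0}^{n-1}h(F_kx)-n\nu(h)$. Then*

$$\sigma^2=\lim_{n\to\infty}\frac1n\int\mathbb E\big[S_n(y)^2\big]\,d\nu(y)$$

*exists and is finite, and for every $x\in M$,*

$$\frac{S_n(x)}n\to0\ \text{ a.s.},\qquad \frac{S_n(x)}{\sqrt n}\Rightarrow\mathcal N(0,\sigma^2),\qquad \limsup_{n\to\infty}\frac{S_n(x)}{\sqrt{2n\log\log n}}=\sigma\ \text{ a.s.}$$

In the numbering of the arXiv version of [GS], part (c) is Theorem 1.6. Part (a) and the uniqueness of $\nu$ form Proposition 1.1. Part (b) strengthens Theorem 1.4, which states that

$$\sup_{x,y}\sum_{k=0}^n\mathbb E\big[D_k(x,y)^\alpha\big]\le C\sum_{k=0}^nq^{k\alpha}\qquad\text{for all } n.$$

This follows from (b) with $C=A/p$, since the last sum is at least $1$.

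In [GS] the central limit theorem is displayed without subtracting $n\nu(h)$. It must be read in the centred form above, as $h\equiv1$ shows.

## 2. Previous work and what is new

**Known results.** Malicet [M] proved (LC) for random circle homeomorphisms with no common invariant probability measure. He also developed the consequences of local contraction on compact spaces, including synchronization under (P). Once $\nu$ is known to be unique, the strong law is a case of Breiman's theorem [Br].

For minimal finite systems of circle homeomorphisms with no common invariant measure, Szarek and Zdunik [SZ] proved the central limit theorem. They used an inductively constructed pairing of symbol sequences, in which repeated attempts at contraction fail with geometrically small probability. This is the closest precursor of the tail bound in (b).

More is known under additional structure. Barrientos and Malicet [BM] obtain limit theorems by spectral methods for Lipschitz maps with negative Lyapunov exponents. Choi [C] obtains exponential synchronization bounds for groups of circle homeomorphisms by pivoting. Salcedo [Sa] derives concentration inequalities from synchronization on average, quoting [GS, Theorem 1.4] for that property.

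The only earlier proof I know of synchronization on average and of (c) under just (P) and (LC) is that of Gelfert and Salcedo. It has four stages.

1. Synchronization is imported from [M, Proposition 4.18] and made exponential by a covering and first-entrance argument.
2. Uniform convergence of the law of $F_nx$ is imported from [M, Proposition 4.14] and extended to pairs of points.
3. Symbol sequences are decomposed according to the first failure of contraction. This gives a recursive inequality for the truncated sums of expected distances.
4. The three limit laws are proved separately, using [DL], [ZW] and [M, Proposition 4.2].

**What is new.** The main contribution is the proof. Two observations replace stages 1–3.

- Two orbits need not meet in a prescribed ball at a prescribed time. If the ball and the time may depend on the pair, compactness alone gives a uniform chance of contraction. No stationary measure, equidistribution or prior synchronization result is needed.
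- One can restart the two orbits when their *accumulated distance passes a given level*, instead of tracking when contraction fails. The Markov property then gives an exponential tail in one line.

To my knowledge, this tail bound is new under (P) and (LC). Stage 4 becomes a single pathwise comparison with a martingale. As a by-product, Section 4 gives a short proof of the large deviation theorem of [GS] without spectral theory.

The individual devices are classical. The level-crossing argument is of the type used for the John–Nirenberg inequality [JN] and is related to Khas'minskii's lemma [K]. The martingale decomposition is that of Gordin and Lifšic [GL]. Changing the starting point by comparing two orbits is also done in [SZ] and [GS].

**What is quoted.** The proof of Theorem 1 uses no result from [GS], [M], [DL] or [ZW]. Besides Lévy's zero–one law, it uses only the following textbook theorem, and only for (c).

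**Martingale limit theorem.** *Let $(\xi_k)_{k\ge1}$ be a bounded, stationary, ergodic sequence of martingale differences. Put $Z_n=\xi_1+\dots+\xi_n$ and $s=(\mathbb E\,\xi_1^2)^{1/2}$. Then*

$$\frac{Z_n}{n}\to0\ \text{ a.s.},\qquad \frac{Z_n}{\sqrt n}\Rightarrow\mathcal N(0,s^2),\qquad \limsup_{n\to\infty}\frac{Z_n}{\sqrt{2n\log\log n}}=s\ \text{ a.s.}$$

The first assertion is Birkhoff's theorem. The second is due to Billingsley [Bi] and Ibragimov [I], and the third to Stout [St]. If $s=0$, then $Z_n=0$ almost surely and all three are trivial.

## 3. Proof of Theorem 1

We use the Markov property in the following form. Given $f_1,\dots,f_n$, the sequence $(D_{n+k}(x,y))_{k\ge0}$ has the law of $(D_k(u,v))_{k\ge0}$, where $(u,v)=(F_nx,F_ny)$.

### Step 1. A uniform chance of contraction, and proof of (a)

We claim that there are $K,p>0$ such that

$$\mathbb P\big(D_n(x,y)\le Kq^n\text{ for all }n\ge0\big)\ge p\qquad\text{for all }x,y\in M. \tag{1}$$

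Since $M\times M$ is compact, it suffices to find $K$ and $p$ that work in a neighbourhood of a given pair $(x_0,y_0)$.

Take $g_1,g_2,\dots$ as in (P) for this pair. Along a subsequence, $g_n\cdots g_1x_0$ and $g_n\cdots g_1y_0$ converge to a common point $z$. By (LC) and countable subadditivity, one of the open balls $B=B(z,1/j)$ satisfies

$$\delta:=\mathbb P\big(\operatorname{diam}F_n(B)\le q^n\text{ for all }n\ge1\big)>0 .$$

Choose $m$ such that $g_m\cdots g_1$ maps both $x_0$ and $y_0$ into $B$. The evaluation map $(f,x)\mapsto f(x)$ is continuous. So there are open neighbourhoods $U$ of $(x_0,y_0)$ and $V_i$ of $g_i$ such that $F_mx,F_my\in B$ whenever $(x,y)\in U$ and $f_i\in V_i$ for all $i\le m$.

Independently of $f_1,\dots,f_m$, with probability $\delta$ we have $\operatorname{diam}f_{m+n}\cdots f_{m+1}(B)\le q^n$ for all $n\ge1$. Hence the inequality in (1) holds on $U$ with

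$$p=\delta\,\mu(V_1)\cdots\mu(V_m)>0,\qquad K=q^{-m}\max(1,\operatorname{diam}M).$$

This proves (1).

Now let $G$ be the event in (a). By (1) and the Markov property, $\mathbb P(G\mid f_1,\dots,f_n)\ge p$ for every $n$. By Lévy's zero–one law, the left side tends to $\mathbf 1_G$ almost surely. Thus $\mathbb P(G)=1$.

### Step 2. A stopping time, and proof of (b)

Put $a=K^\alpha/(1-q^\alpha)$, $b=(\operatorname{diam}M)^\alpha$ and $A=a+b$. By (1),

$$\mathbb P\big(W_\alpha(u,v)>a\big)\le1-p\qquad\text{for all }u,v\in M. \tag{2}$$

Fix $x,y\in M$ and $t\ge0$, and write $W=W_\alpha(x,y)$ and $D_k=D_k(x,y)$. Let $\tau$ be the first $n$ with $\sum_{k<n}D_k^\alpha>t$. Then $\tau<\infty$ exactly when $W>t$.

The event $\{\tau=n\}$ is determined by $f_1,\dots,f_n$. On this event $\sum_{k<n}D_k^\alpha\le t+b$, because each term is at most $b$. So the Markov property and (2) give

$$\mathbb P(W>t+A)\le\sum_{n\ge1}\mathbb P\Big(\tau=n,\ \sum_{k\ge n}D_k^\alpha>a\Big)\le(1-p)\,\mathbb P(W>t).$$

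By induction, $\mathbb P(W>kA)\le(1-p)^k$. Therefore $\mathbb EW\le A\sum_{k\ge0}\mathbb P(W>kA)\le A/p$.

### Step 3. A martingale, and proof of (c)

Let $\nu$ be any stationary measure, and suppose that $|h(x)-h(y)|\le H\,D(x,y)^\alpha$ with $\alpha\in(0,1]$. Since $P^nh(x)=\mathbb E\,h(F_nx)$ and $\nu(h)=\nu(P^nh)$, part (b) gives

$$\sum_{n\ge0}\big|P^nh(x)-\nu(h)\big|\le H\int\mathbb E\,W_\alpha(x,y)\,d\nu(y)\le \frac{HA}p\qquad\text{for all }x\in M. \tag{3}$$

In particular $\nu(h)=\lim_nP^nh(x)$. Lipschitz functions are dense in $C(M)$, so $\nu$ is unique.

Subtracting a constant, assume $\nu(h)=0$. By (3) and dominated convergence, $\psi=\sum_{n\ge0}P^nh$ is a bounded Borel function satisfying

$$h=\psi-P\psi . \tag{4}$$

Let $Y$ have law $\nu$ and be independent of the maps, and put $Y_n=F_nY$. This Markov chain is stationary, and it is ergodic because $\nu$ is unique. (This is standard; a direct check is given below.) Hence

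$$\xi_k=\psi(Y_k)-P\psi(Y_{k-1}),\qquad k\ge1,$$

is a bounded, stationary, ergodic sequence of martingale differences. Put $Z_n=\xi_1+\dots+\xi_n$. By (4),

$$S_n(Y)=Z_n+\psi(Y_0)-\psi(Y_n).$$

Since $\mathbb EZ_n^2=n\,\mathbb E\xi_1^2$ and $\psi$ is bounded, the limit $\sigma^2$ exists and equals $\mathbb E\xi_1^2$.

Finally, fix any $x\in M$. We have $|S_n(x)-S_n(Y)|\le H\,W_\alpha(x,Y)$, so (b) gives

$$\sup_n|S_n(x)-Z_n|\le H\,W_\alpha(x,Y)+2\|\psi\|_\infty<\infty\qquad\text{almost surely}.$$

The three conclusions of the martingale limit theorem therefore pass from $Z_n$ to $S_n(x)$. ∎

*Check of ergodicity.* Let $E\subset M^{\mathbb N}$ be a shift-invariant Borel set, and put $\varphi(x)=\mathbb P((F_nx)_{n\ge0}\in E)$. Then $P\varphi=\varphi$. The operator $P$ has norm one on $L^1(\nu)$, where Lipschitz functions are dense, so (3) gives $P^n\varphi\to\nu(\varphi)$ in $L^1(\nu)$. Thus $\varphi=\nu(\varphi)$ holds $\nu$-almost everywhere. By Lévy's law, $\varphi(Y_n)\to\mathbf 1_E(Y_0,Y_1,\dots)$ almost surely. Hence $\nu(\varphi)\in\{0,1\}$, as required.

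**Remark.** The proof needs the event in (LC) only to have positive probability. It also gives (c) for every $h$ whose modulus of continuity $\omega$ satisfies $\sum_n\omega(q^n)<\infty$: replace $D_n^\alpha$ by $\omega(D_n)$ in Steps 2 and 3.

## 4. A by-product: large deviations on the circle

This section is not needed for Theorem 1. Let $\mathcal F$ be a finite family of homeomorphisms of the circle, with its usual metric $d$. Assume (P) and

- **(H)** no probability measure is invariant under every map in $\mathcal F$.

Malicet's theorem [M, Theorem A] states that, for circle homeomorphisms, (H) implies (LC). We use it as [GS] does, to verify the hypotheses of Theorem 1. This gives Corollary 1.8 and Theorem 1.10 of [GS] immediately. The tail bound in (b) also gives their Theorem 1.11, in the following form.

**Corollary 2.** *Suppose in addition that the maps are $C^{1+\beta}$ diffeomorphisms, with $\beta>0$. Put $\gamma=\int\mathbb E\log|f_1'(u)|\,d\nu(u)$ and*

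$$\Lambda_n(x,x)=\log|F_n'(x)|,\qquad \Lambda_n(x,y)=\log\frac{d(F_nx,F_ny)}{d(x,y)}\quad(x\ne y).$$

*Then $\gamma<0$, and there are $C,c>0$ such that for all $x,y$, all $n\ge1$ and all $\varepsilon\in(0,1]$,*

$$\big|\mathbb E\Lambda_n(x,y)-n\gamma\big|\le C,\qquad \mathbb P\big(|\Lambda_n(x,y)-n\gamma|>n\varepsilon\big)\le Ce^{-cn\varepsilon^2}.$$

*Proof.* We may assume $\beta\le1$. There is $L>0$ such that

$$\Big|\log\frac{d(fu,fv)}{d(u,v)}-\log|f'(u)|\Big|\le L\,d(u,v)^\beta\qquad(f\in\mathcal F,\ u\ne v).$$

For small $d(u,v)$, this follows from the mean value theorem and the Hölder continuity of $\log|f'|$. For the remaining pairs it holds because $f$ is bi-Lipschitz, so the left side is bounded. Summing along two orbits gives

$$|\Lambda_n(x,y)-\Lambda_n(x,x)|\le L\,W_\beta(x,y).$$

The function $h(u)=\mathbb E\log|f_1'(u)|-\gamma$ is Hölder and has $\nu(h)=0$. Take $\psi$ as in (4). Then

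$$\eta_k=\log|f_k'(F_{k-1}x)|-\gamma+\psi(F_kx)-\psi(F_{k-1}x)$$

are martingale differences, bounded by a constant $\kappa>0$ that does not depend on $x$. By the chain rule,

$$\Lambda_n(x,y)-n\gamma=\sum_{k=1}^n\eta_k+R_n,\qquad |R_n|\le L\,W_\beta(x,y)+2\|\psi\|_\infty .$$

Taking expectations and using Theorem 1(b) gives the first bound.

For the second bound, Azuma's inequality [A] gives

$$\mathbb P\Big(\Big|\sum_{k=1}^n\eta_k\Big|>\frac{n\varepsilon}2\Big)\le2e^{-n\varepsilon^2/(8\kappa^2)}.$$

Theorem 1(b) gives $\mathbb P(W_\beta(x,y)>t)\le e^{1-pt/A}$ for all real $t$. Hence $\mathbb P(|R_n|>n\varepsilon/2)\le C'e^{-c'n\varepsilon}$, with $C',c'>0$ independent of $x,y,n,\varepsilon$. Since $\varepsilon\ge\varepsilon^2$, adding the two estimates proves the second bound.

In particular, $\Lambda_n(x,y)/n\to\gamma$ in probability. For $x\ne y$, Theorem 1(a) gives $\limsup_n\Lambda_n(x,y)/n\le\log q$ almost surely. So $\gamma\le\log q<0$. ∎
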